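\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\setlist[enumerate,1]{leftmargin=8mm,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ee}{\mathbf e}
\newcommand{\nn}{\mathbf n}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\sg}{\nabla^{\mathrm s}}
\newcommand{\cD}{\mathcal D}
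\newcommand{\fX}{\mathfrak X}
\newcommand{\fF}{\mathfrak F}
\newcommand{\ein}{\eta^{\mathrm{in}}}

\title{Stokes flow with Navier slip at a moving contact point:\\ a short proof of well-posedness for a fixed contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two-dimensional Stokes flow between a substrate with Navier slip and a capillary surface, which meet at a fixed angle in a moving contact point. Gnann, Kn\"upfer, Lam, Masmoudi and Sauer recently proved that this problem is well posed near the resting wedge, identified the logarithmic singularity of the pressure, and described the compatible data. We give a short, self-contained proof of all parts of their main theorem, in the same function spaces. The linearised problem is solved in its plain energy space. Decay at infinity then follows by duality with the no-slip problem, and radial regularity by dilating the solution. The corner expansions and the compatibility conditions are read off from one scalar symbol. The proof also removes the unquantified smallness of the angle, and shows that the second compatibility condition is not needed for well-posedness or for the expansions.
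\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

A contact line cannot move with finite dissipation if the fluid adheres to the substrate \cite{HuhScriven}. Navier slip makes the dissipation finite, but it does not make the flow smooth \cite{FKB}. For Stokes flow with a fixed contact angle, the remaining singularity was determined rigorously by Gnann, Kn\"upfer, Lam, Masmoudi and Sauer \cite{GKLMS}. Our purpose is to prove their theorem by a much shorter route.

Let $\alpha\in(0,\pi/2)$ be the contact angle. The fluid fills $\Omega_t=\{y>0,\ x>X(y,t)\}$. With viscosity, surface tension and slip length scaled to one, the equations are
\begin{equation}\label{physical}
\begin{aligned}
\Delta\uu-\nabla p=\mathbf 0,\qquad\nabla\cdot\uu&=0&&\text{in }\Omega_t,\\
u_y=0,\qquad\partial_yu_x&=u_x&&\text{on }\{y=0\},\\
\T\nn=-X''(1+X'^2)^{-3/2}\nn,\qquad\partial_tX+u_yX'&=u_x&&\text{on }\{x=X(y,t)\},\\
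X'(0,t)=X'(\infty,t)=\cot\alpha,\qquad X(\cdot,0)&=X_0.
\end{aligned}
\end{equation}
Here $X'=\partial_yX$, $\nn$ is the outer normal, $\sg$ the symmetric gradient and $\T=2\sg\uu-pI$ the stress.

\subsection{The main result}

Let $\Omega=\{0<\theta<\alpha\}$ in polar coordinates, with sides $\Gamma_0=\{\theta=0\}$ and $\Gamma_1=\{\theta=\alpha\}$. From now on $(\uu,p)$ denotes the flow pulled back to $\Omega$ as in \cite{GKLMS}; see Subsection \ref{transformation}. The free boundary is described by the profile
\[
\eta(r,t):=(\sin\alpha)^2\bigl(\cot\alpha-X'(r\sin\alpha,t)\bigr),\qquad\eta_0:=\eta(\cdot,0).
\]
Put $s=\ln r$ and $D=r\partial_r=\partial_s$. For a weight $\gamma\in\R$ we use the following norms, on a ray and on $\Omega$ respectively:
\[
\|g\|_{X^k_\gamma}:=\|r^{-\gamma}g\|_{H^k(\R_s)},\qquad
\|g\|_{H^{j,k}_\gamma}:=\sum_{i\le j}\|D^i(r^{-\gamma}g)\|_{H^k(\R_s\times(0,\alpha))}.
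\]
We write $Y^j_\gamma:=X^{j+3/2}_\gamma$ and $\mathcal G^j_\gamma:=Y^j_\gamma\times H^{j,2}_\gamma\times H^{j,1}_\gamma$. Fix $\kappa\in(0,1/2)$ and an integer $l\ge1$, and let $m:=l+2$. For a scale of spaces $E^j$ let $\E^n(E):=\bigcap_{i\le n}H^i(0,T;E^{m-i})$. Solutions are measured, for $0<\beta<1$, by
\[
\mathcal E^\beta_T(\eta,\uu,p):=\|(\eta,\uu,rp)\|_{\E^2(\mathcal G_{-\kappa})}+\|(\eta,\uu-\uu(\mathbf 0,t),rp)\|_{\E^1(\mathcal G_\beta)}.
\]
The initial profile is expanded to first or to second order,
\[
\eta_0=c_1r+c_2r\ln r+\eta_0^{[2]},\qquad\eta_0^{[2]}=r^2(b_1+b_2\ln r+b_3\ln^2r)+\eta_0^{[3]},
\]
and is measured accordingly by
\[
\cD=\cD(\eta_0):=\|\eta_0\|_{Y^m_{-\kappa}}+\|\eta_0\|_{Y^m_{1-\kappa}}+\|\eta_0^{[2]}\|_{Y^m_{2-\kappa}},\qquad
\cD_+:=\cD+\sum_{i=1}^3|b_i|+\|\eta_0^{[3]}\|_{Y^m_{3-\kappa}}.
\]
The stationary flow driven by $\eta_0$ has a velocity $U_0\ee_1$ at the contact point. The first compatibility condition is
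\begin{equation}\label{C1}
c_2=U_0/\alpha.\tag{C1}
\end{equation}
Under \eqref{C1} the equations determine the first and second time derivatives $\eta_1,\eta_2$ of the profile at $t=0$ (Subsection \ref{initial}). The second compatibility condition is
\begin{equation}\label{C2}
\eta_2\in X^{l+3/2}_{1-\kappa}.\tag{C2}
\end{equation}
Finally, the singularity is carried by the explicit functions
\begin{equation}\label{sharp}
\begin{gathered}
\eta^\sharp:=\frac{r\ln r}{\alpha},\qquad p^\sharp:=-\frac{\ln r}{\alpha}-\frac1{2\alpha}-\frac1{\sin2\alpha},\\
\uu^\sharp:=\frac r2\Bigl(\frac{\theta-\alpha}{\alpha}-\frac{\sin2(\theta-\alpha)}{\sin2\alpha}\Bigr)\ee_\theta-\frac r2\Bigl(\frac1{2\alpha}-\frac{\cos2(\theta-\alpha)}{\sin2\alpha}\Bigr)\ee_r.
\end{gathered}
\end{equation}

\begin{theorem}[Main theorem]\label{main}
Suppose that $(2-\kappa/2)\alpha<\pi/2$. There are $c_*,C_*>0$, depending only on $\alpha,\kappa,l$, with the following property. Let the profile of $X_0$ satisfy $\cD\le c_*$ and \eqref{C1}, and let $T$ be finite with $1\le T\le(c_*/\cD)^{2/3}$.
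\begin{enumerate}
\item (Existence) The system \eqref{physical} has a solution on $[0,T]$ with $\mathcal E_T^{1-\kappa}\le C_*T\cD$. At every time $X'(0,t)=\cot\alpha$ holds classically, the fluid velocity at the contact point is $U(t)\ee_1$, and $\partial_tX(0,t)=U(t)$.
\item (Uniqueness, Lipschitz dependence) No other solution has $\mathcal E_T^{1-\kappa}<\infty$. If $\tilde\eta_0$ satisfies the same hypotheses, then $\mathcal E_T^{1-\kappa}(\eta-\tilde\eta,\uu-\tilde\uu,p-\tilde p)\le C_*T\cD(\eta_0-\tilde\eta_0)$.
\end{enumerate}
In (iii) and (iv) suppose that $(3-\kappa)\alpha<\pi/2$, fix $\delta\in(0,\kappa)$, and let $c_*,C_*$ depend on $\delta$ as well.
\begin{enumerate}[resume]
\item (Regularity) There is $c\in L^2(0,T)$ such that
\[
\mathcal E_T^{1-\delta}+\bigl\|\bigl(\eta-cr-U\eta^\sharp,\ \uu-U\ee_1-U\uu^\sharp,\ r(p+c-Up^\sharp)\bigr)\bigr\|_{L^2(0,T;\mathcal G^m_{2-\delta})}\le C_*T\cD.
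\]
At almost every time, $\eta(t)$ satisfies \eqref{C1} and $\partial_t\eta(r,t)\to0$ as $r\to0$.
\item (The contact point) $U$ is continuous, and at almost every time
\[
\uu=U\ee_1+U\uu^\sharp+O(r^{2-\delta}),\qquad p=-c+Up^\sharp+O(r^{1-\delta}),\qquad\eta=cr+U\eta^\sharp+O(r^{2-\delta}).
\]
\item (The compatible set) Near $0$, the profiles satisfying \eqref{C1} are a Lipschitz graph of codimension one in $\{\cD<\infty\}$. If $(3-\kappa)\alpha<\pi/2$, those satisfying both \eqref{C1} and \eqref{C2} are a Lipschitz graph of codimension three in $\{\cD_+<\infty\}$. Both graphs pass through $0$.
\end{enumerate}
\end{theorem}

\subsection{Comments and related work}

Theorem \ref{main} contains \cite[Theorem 1.1]{GKLMS}. In the notation of that paper $\alpha=\theta_b$, $\eta=(\sin\theta_b)^2\phi$, $\uu^\sharp=\frac12\mathbf P_0(r,\theta-\theta_b)$ and $\delta=\kappa-\tilde\kappa$. Its norms $\|\cdot\|_{\partial_1\Omega,a,k}$ and $\|\cdot\|_{\Omega,a,j,k}$ are equivalent to those of $X^k_{a-1/2}$ and $H^{j,k}_{a-1}$, so its solution norm is equivalent to $\mathcal E_T^{1-\kappa}$. Its time weight $e^{-t/T}$ changes a norm by at most a factor $e$, and its lifespan $(c_*/\cD)^{2/9}$ is an admissible $T$. Three hypotheses of \cite{GKLMS} are absent here: the unquantified smallness of the angle, the condition \eqref{C2} in (i)--(iv), and the condition $\cD_+<\infty$ in (iii) and (iv).

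To our knowledge \cite{GKLMS} contains the only earlier proof, and several ingredients below come from it. These are the flattening, the function spaces and the fields \eqref{sharp}; the view of the contact angle as a natural boundary condition; the conversion of time derivatives into decay at the corner; the iteration with a prescribed initial jet and the placement of time derivatives in products; and the concentrated cut-offs in the proof of (v). The idea of treating the slip velocity as a datum of the free-slip problem is taken from the stationary theory of Bravin et al.\ \cite{Bravin}. Darcy's flow with a fixed angle was treated earlier by Kn\"upfer and Masmoudi \cite{KM}. For a dynamic contact angle, Guo and Tice \cite{GuoTice} and Zheng and Tice \cite{ZhengTice} combine energy estimates for time derivatives with corner regularity, as we do. The corner calculus is that of Kondrat'ev \cite{Kondratev}, and the two eigenvalue equations in Lemma \ref{model} are classical; see \cite{Moffatt,MR}.

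\subsection{Method and structure of the paper}

In \cite{GKLMS} the weights and the higher derivatives are built into a sesquilinear form on the Laplace side. Coercivity is then proved for small angles, and two further problems have to be solved to show that there are enough test functions. The expansions are obtained from explicit Green's functions.

We separate these tasks. Section \ref{setup} prepares the Mellin calculus. In Section \ref{linear} the linear problem is solved with no weights and no extra derivatives. The weight at infinity is added by a duality argument in the manner of Aubin and Nitsche \cite{Nitsche}, followed by a Caccioppoli inequality. All radial derivatives then come at once from the parameter trick of Angenent \cite{Angenent}, applied to dilations. Section \ref{corner} treats the corner through the symbol \eqref{symbol a}. In Section \ref{nonlinear} we use that weights add in products. A solution of weight close to $1$ has a nonlinearity of weight close to $2$, so (iii) and (iv) follow from (i) without another iteration.

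Besides the inequalities of Hardy, Poincar\'e and Korn, the trace theorem and the Paley--Wiener theorem, we use two classical results: local regularity for the Stokes system at a flat boundary, and the theorem of Lions on parabolic variational problems. Both are stated where they are needed.

\section{The problem and its reformulation}\label{setup}

Constants in $\lesssim$ may depend on $\alpha,\kappa,l$ and the weights, but never on $T\ge1$. We put $\varepsilon:=1-2\kappa>0$ and $\nabla^\perp=(-\partial_y,\partial_x)$. We fix a smooth cut-off $\chi(r)$, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. The index $j$ lies in $\{0,\dots,m\}$.

\subsection{Norms and Mellin transform}

For a family of weighted spaces we write $E_{[\gamma,\beta]}:=E_\gamma\cap E_\beta$. This space embeds in $E_{\gamma'}$ for $\gamma\le\gamma'\le\beta$. The trace on either side maps $H^{j,k}_\gamma$ into $X_\gamma^{j+k-1/2}$ for $k=1,2$.

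\begin{definition}[States and forcings]
The space $W^j_\gamma$ consists of the pairs $w=(\uu,p)$ with $\nabla\cdot\uu=0$, $u_y|_{\Gamma_0}=0$ and
\[
\|w\|_{W^j_\gamma}:=\|(r\nabla\uu,rp)\|_{H^{j,1}_\gamma}<\infty,
\]
where for $\gamma<0$ we require $\uu$ to vanish at infinity. A state is an element $z=(\eta,w)$ of $S^j_\gamma:=Y^j_\gamma\times W^j_\gamma$. A forcing is a pair $f=(\FF,\GG)$ of fields on $\Omega$ and $\Gamma_1$, with
\[
\|f\|_{Z^j_\gamma}:=\|r^2\FF\|_{H^{j,0}_\gamma}+\|r\GG\|_{X^{j+1/2}_\gamma}.
\]
The corresponding space-time classes are
\[
\fX_\beta:=\E^2(S_{-\kappa})\cap\E^1(S_\beta),\qquad\fF_\beta:=\E^2(Z_{[-\kappa,\varepsilon]})\cap\E^1(Z_\beta).
\]
\end{definition}

By Poincar\'e's inequality in $\theta$, $\|w\|_{W^j_\gamma}$ controls $u_y$ in $H^{j,2}_\gamma$. By Hardy's inequality it controls $\uu$ in $H^{j,2}_\gamma$ if $\gamma<0$. If $\gamma>0$, then $\uu$ has a corner value $U\ee_1$, and the seminorm controls $\uu-U\ee_1$ in $H^{j,2}_\gamma$. In particular $U$ is a bounded functional on $W^0_{[-\kappa,\beta]}$ for $\beta>0$, and the norm of $\fX_\beta$ is equivalent to $\mathcal E_T^\beta$.

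Let $E$ be one of the families $X^k$, $H^{j,k}$, or a product of them, and let $\hat g(\lambda)=\int_0^\infty r^{-\lambda}g\,dr/r$. By Plancherel's theorem, the norm of $E_\gamma$ is the $L^2$ norm over $\Re\lambda=\gamma$ of a $\lambda$-dependent norm of $\hat g(\lambda)$, in which $D$ counts as $1+|\lambda|$.

\begin{definition}[Expansions and symbols]
A term of degree $d$ is $r^d$ times a polynomial in $\ln r$, whose coefficients lie in $H^k(0,\alpha)$ if $E=H^{j,k}$. Let $\mu>0$ be a non-integer. A function $g\in E_{-\kappa}$ has an expansion of order $\mu$ if $g-\sum_{0\le d<\mu}g_{(d)}\in E_\mu$ for terms $g_{(d)}$ of integer degree $d$.

A symbol is an operator function $M(\lambda)$, meromorphic near the strip $-\kappa\le\Re\lambda\le\mu$ with poles only at integers, and bounded in the $\lambda$-dependent norms for large $|\Im\lambda|$. The operator $M(D)$ is defined on the line $\Re\lambda=-\kappa$. If $M$ is holomorphic at $d$, it acts on terms of degree $d$ by $M(D)(r^d\ln^kr\;c):=\partial_\lambda^k(r^\lambda M(\lambda)c)|_{\lambda=d}$.
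\end{definition}

For pairs $w$ and forcings $f$, these notions refer to $(\uu,rp)$ and $(r^2\FF,r\GG)$. The same convention applies to the dilations $\tau_\rho g(r,\theta):=g(e^\rho r,\theta)$.

\begin{lemma}[Shifting the line]\label{shift}
If $g$ has an expansion of order $\mu$, so does $M(D)g$. For a given highest power of $\ln r$ in $g$, the coefficients and the remainder of $M(D)g$ are bounded by those of $g$ and by $\|g\|_{E_{-\kappa}}$. If $M$ is holomorphic at $d$, then $(M(D)g)_{(d)}=M(D)g_{(d)}$.
\end{lemma}
\begin{proof}
The definition says that $g-\chi\sum g_{(d)}\in E_{[-\kappa,\mu]}$. The transform of $\chi r^d\ln^kr$ differs from $-k!(\lambda-d)^{-k-1}$ by an entire function, and it decays rapidly as $|\Im\lambda|\to\infty$. By the Paley--Wiener theorem, $g$ therefore has an expansion exactly when $\hat g$ continues meromorphically to the strip, with poles at integers, and is uniformly square integrable on vertical lines outside small discs around them. In that case $g_{(d)}=-\operatorname{Res}_{\lambda=d}r^\lambda\hat g$. Multiplication by $M$ preserves this property, with bounds, and the residue formula gives the last assertion.
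\end{proof}

\subsection{Two model problems on the wedge}

We introduce the operators
\[
Lw:=(-\nabla\cdot\T,\ \T\ee_\theta|_{\Gamma_1}),\qquad K\eta:=(\mathbf 0,\ \partial_r\eta\,\ee_\theta),\qquad Bw=B\uu:=\partial_ru_\theta|_{\Gamma_1}.
\]
We use the following local estimate; see \cite{ADN} and \cite[Section 2]{MR}. Let $Q\subset Q'$ be the parts $\{1<r<2\}$ and $\{1/2<r<4\}$ of $\Omega$, and let $(\uu,p)\in H^2(Q')\times H^1(Q')$ with $\nabla\cdot\uu=0$. On each straight side prescribe the velocity, or the traction, or the normal velocity and the shear stress. Then
\begin{equation}\label{ADN}
\|\uu\|_{H^2(Q)}+\|p\|_{H^1(Q)}\lesssim\|\nabla\cdot\T\|_{L^2(Q')}+\|\text{boundary data}\|+\|\uu\|_{H^1(Q')}+\|p\|_{L^2(Q')},
\end{equation}
with velocities measured in $H^{3/2}$ and stresses in $H^{1/2}$. If the velocity is prescribed on both sides, every weak solution $\uu\in H^1(Q')$ with such data has this regularity in $Q$, and the last term may be omitted when $p$ has mean zero \cite[Chapter IV]{Galdi}.

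\begin{lemma}[Free slip and no slip]\label{model}\leavevmode
\begin{enumerate}
\item For $f\in Z^j_{-\kappa}$ and $rg\in X^{j+1/2}_{-\kappa}$, the problem $Lw=f$, $\partial_yu_x|_{\Gamma_0}=g$ has a unique solution $w=R(f,g)\in W^j_{-\kappa}$. The map $(f,rg)\mapsto w$ is given by a symbol on $-\kappa\le\Re\lambda\le\pi/(2\alpha)$ whose only pole is $0$.
\item We have $rBR(K\eta,0)=a(D)\eta$, where
\begin{equation}\label{symbol a}
a(\lambda)=\frac{\lambda\sin((\lambda+1)\alpha)\sin((\lambda-1)\alpha)}{\lambda\sin2\alpha+\sin2\lambda\alpha}.
\end{equation}
In the same strip $a$ is holomorphic, its only zero is a simple one at $1$, and $|a(\lambda)|\simeq|\lambda|$ for large $|\Im\lambda|$.
\item For $\FF\in C_c^\infty(\Omega)$ there is $w$ with $Lw=(\FF,\mathbf 0)$ and $\uu|_{\Gamma_0}=\mathbf 0$ such that $\|w\|_{W^0_\gamma}\lesssim\|r^{1-\gamma}\FF\|_{L^2(\Omega)}$ for all $|\gamma|\le1/2$.
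\end{enumerate}
\end{lemma}
\begin{proof}
The Mellin transform turns each problem into four first-order equations in $\theta$ for $u_r,u_\theta,\T_{r\theta},\T_{\theta\theta}$, polynomial in $\lambda$, with four boundary conditions. The solution operator is meromorphic, and its poles are the $\lambda$ for which the homogeneous problem has a nontrivial solution. It satisfies the bound required of a symbol. Indeed, following \cite{AV}, apply \eqref{ADN} to $(r^\lambda\hat\uu(\theta),r^{\lambda-1}q(\theta))$. The last two terms are $O(|\lambda|^{-1})$ times the left side, so they are absorbed for large $|\Im\lambda|$. It remains to locate the poles.

For $\Re\lambda>-1$ write a homogeneous Stokes flow as $\uu=\nabla^\perp(r^{\lambda+1}h(\theta))$, $p=r^{\lambda-1}q(\theta)$. On $r=1$,
\begin{equation}\label{stresses}
u_r=-h',\qquad u_\theta=(\lambda+1)h,\qquad\T_{r\theta}=(\lambda^2-1)h-h'',\qquad\T_{\theta\theta}=2\lambda h'-q.
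\end{equation}
Let $s_\pm=\sin((\lambda\pm1)\theta)$ and $c_\pm=\cos((\lambda\pm1)\theta)$. For $\lambda\ne0$, a basis of solutions $(h,q)$ is $(s_+,0)$, $(c_+,0)$, $(s_-,-4\lambda c_-)$, $(c_-,4\lambda s_-)$.

\emph{Free slip.} The conditions at $\theta=0$ leave $h=A_1s_-+A_2s_+$ and $q=-4\lambda A_1c_-$, for which
\[
\T_{r\theta}=2\lambda\bigl((\lambda-1)A_1s_-+(\lambda+1)A_2s_+\bigr),\qquad\T_{\theta\theta}=2\lambda(\lambda+1)(A_1c_-+A_2c_+).
\]
The determinant at $\theta=\alpha$ is a nonzero multiple of $J(\lambda):=\lambda\sin2\alpha+\sin2\lambda\alpha$. This function is odd and has positive real part for $0<\Re\lambda\le\pi/(2\alpha)$. Its only zero on the imaginary axis is a simple one at $0$. This proves (i).

The choice $A_1=(\lambda+1)s_+(\alpha)$, $A_2=-(\lambda-1)s_-(\alpha)$ gives, at $\theta=\alpha$,
\[
\T_{r\theta}=0,\qquad\T_{\theta\theta}=2\lambda(\lambda+1)J(\lambda),\qquad u_\theta=2(\lambda+1)s_+s_-.
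\]
For the datum $K\eta$ we have $\T_{\theta\theta}=\lambda\hat\eta$, while $rB\uu$ becomes $\lambda u_\theta$. This gives \eqref{symbol a}. The zeros $\pm1+k\pi/\alpha$ of the sines, other than $1$, lie outside the strip because $\alpha<\pi/2$, and (ii) follows.

\emph{No slip.} For $\lambda\ne0$ and $|\Re\lambda|\le1/2$, the conditions at $\theta=0$ leave $h=A_1(c_--c_+)+A_2((\lambda+1)s_--(\lambda-1)s_+)$, for which
\begin{align*}
\T_{r\theta}&=2\lambda\bigl[A_1((\lambda-1)c_--(\lambda+1)c_+)+A_2(\lambda^2-1)(s_--s_+)\bigr],\\
\T_{\theta\theta}&=2\lambda(\lambda+1)\bigl[A_1(s_+-s_-)+A_2((\lambda+1)c_--(\lambda-1)c_+)\bigr].
\end{align*}
The determinant at $\theta=\alpha$ is a nonzero multiple of $\cos^2\lambda\alpha-\lambda^2\sin^2\alpha$. It does not vanish, since
\[
|\cos\lambda\alpha|^2=\cos^2(\alpha\Re\lambda)+\sinh^2(\alpha\Im\lambda)\ge\tfrac12+\alpha^2(\Im\lambda)^2>|\lambda|^2\sin^2\alpha.
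\]
For $\lambda=0$ the Stokes equations read $k'=q$ and $q'=-k$, where $k=h''+h$. Zero traction gives $k=q=0$ by \eqref{stresses}, and no slip then gives $h=0$. So there is no pole in $|\Re\lambda|\le1/2$, which proves (iii).
\end{proof}

\subsection{Fixed domain transformation}\label{transformation}

Let $\xi$ be the harmonic function on $\Omega$ with $\xi=X-y\cot\alpha$ on $\Gamma_1$ and $\partial_y\xi=0$ on $\Gamma_0$ whose gradient $\bnu$ is given by
\[
\hat\bnu(\lambda,\theta)=-\frac{(\cos\lambda\theta,\,-\sin\lambda\theta)}{\sin\alpha\,\cos((\lambda+1)\alpha)}\,\hat\eta(\lambda).
\]
For $(1+\mu)\alpha<\pi/2$ the multiplier is holomorphic on $-\kappa\le\Re\lambda\le\mu$. Its $k$th derivative in $\theta$ is $O((1+|\lambda|)^ke^{-|\Im\lambda|(\alpha-\theta)})$ there. So it is a symbol without poles from $Y^j$ to $H^{j,2}$. Moreover,
\begin{equation}\label{nu traces}
\nu_2=0\ \text{ on }\Gamma_0,\qquad\nu_1\cot\alpha+\nu_2=-\eta/\sin^2\alpha\ \text{ on }\Gamma_1.
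\end{equation}
If $|\bnu|\le1/2$, then $\Psi(x,y)=(x+\xi,y)$ is increasing on horizontal half-lines and is a bi-Lipschitz diffeomorphism of $\Omega$ onto $\Omega_t$. The pressure is pulled back by composition. The velocity is pulled back by the Piola transform, that is, by composing its stream function with $\Psi$. The physical velocity, gradient and stress become
\begin{equation}\label{pullback}
\uu_\nu=\uu+\frac{(\nu_2,-\nu_1)}{1+\nu_1}u_y,\qquad\nabla_\nu=\nabla-\frac{\bnu}{1+\nu_1}\partial_x,\qquad\T_\nu=\nabla_\nu\uu_\nu+(\nabla_\nu\uu_\nu)^T-pI.
\end{equation}
By \eqref{nu traces} the conditions on the substrate keep their form, and $u_\theta=\sin\alpha\,(X'u_{\nu,y}-u_{\nu,x})$ on $\Gamma_1$. The kinematic condition thus reads $\partial_tX=-u_\theta/\sin\alpha$. With $X'=\cot\alpha-\eta/\sin^2\alpha$, put $\nn=(1+X'^2)^{-1/2}(-1,X')$, $\sigma=(\sin\alpha)^{-3}(1+X'^2)^{-3/2}$ and
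\begin{equation}\label{N}
N(z):=\bigl(\nabla_\nu\cdot\T_\nu-\nabla\cdot\T,\ \ \T\ee_\theta-\T_\nu\nn+(\sigma\nn-\ee_\theta)\partial_r\eta\bigr).
\end{equation}
Note that $\sigma=1$ and $\nn=\ee_\theta$ when $\eta=0$. The problem \eqref{physical} becomes
\begin{gather}
Lw=K\eta+f,\qquad\partial_yu_x=u_x\ \text{ on }\Gamma_0,\label{stokes}\\
\partial_t\eta=B\uu,\qquad\eta(\cdot,0)=\eta_0,\label{kinematic}
\end{gather}
with $f=N(z)$.

Conversely, let $z$ be a small solution in $\fX_{1-\kappa}$. Then $X:=X_0-(\sin\alpha)^{-1}\int_0^tu_\theta|_{\Gamma_1}$ has the profile $\eta$, by \eqref{kinematic}. The state $z$ is continuous in time with values in $S^{m-1}_{[-\kappa,1-\kappa]}$. Hence $|\eta|\lesssim\min\{r^{1-\kappa},r^{-\kappa}\}$ at every time, so both conditions on $X'$ hold classically, and $U$ is continuous. At the corner $\uu_\nu=U\ee_1$ and $u_\theta=-U\sin\alpha$, so $\partial_tX(0,t)=U(t)$. It therefore suffices to study \eqref{stokes}--\eqref{kinematic}.

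\section{Existence for the linearised system}\label{linear}

\subsection{Weak solutions}

Korn's inequality $\|\nabla\vv\|_{L^2(\Omega)}\lesssim\|\sg\vv\|_{L^2(\Omega)}$ holds whenever $\nabla\vv\in L^2(\Omega)$. Indeed, it holds on $\Omega\cap\{r<n\}$ after subtracting the mean of the skew part of $\nabla\vv$. The constant is independent of $n$ by scaling, and the mean tends to zero as $n\to\infty$.

Let $V$ be the space of divergence-free fields with $v_y|_{\Gamma_0}=0$ for which $\nabla\vv$, $\vv|_{\Gamma_0}$ and $B\vv$ are square integrable. Let $H$ be its completion for the dissipation
\[
(\uu,\vv)_H:=2\int_\Omega\sg\uu:\sg\vv+\int_{\Gamma_0}\uu\cdot\vv.
\]
By the inequalities of Korn and Poincar\'e, $H$ embeds in $H^1(\Omega\cap\{r<n\})$ for every $n$.

Fix a smooth $\omega_1\ge1$ with $\omega_1=1$ for $r\le1$ and $\omega_1=r^\kappa$ for $r\ge2$, and let $\omega(r):=\omega_1(r/T)$. For a weight function $\varpi$ put
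\[
\|\vv\|_\varpi:=\|\varpi\nabla\vv\|_{L^2(\Omega)}+\|\varpi\vv\|_{L^2(\Gamma_0)}.
\]
Let $H_\omega:=\{\uu\in H:\|\uu\|_\omega<\infty\}$. Let $H_*\subset H'$ be the space of functionals that are bounded for $\|\cdot\|_{1/\omega}$. A forcing acts by $\langle f,\vv\rangle:=\int_\Omega\FF\cdot\vv+\int_{\Gamma_1}\GG\cdot\vv$.

\begin{lemma}[Forcings and Green's formula]\label{green}\leavevmode
\begin{enumerate}
\item Let $\gamma>0$ and $f\in Z^j_{[-\kappa,\gamma]}$. Then $\rho\mapsto\tau_\rho f$ lies in $C^{j+1}([-1,1];H_*)$, with norm $\lesssim\|f\|_{Z^j_{[-\kappa,\gamma]}}$.
\item Let $w\in W^0_{[-\kappa,1/2]}$ satisfy the slip condition or $\uu|_{\Gamma_0}=\mathbf 0$. Then $\uu\in V$, and
\[
2\int_\Omega\sg\uu:\sg\vv+\int_{\Gamma_0}\partial_yu_x\,v_x=\langle Lw,\vv\rangle\qquad\text{for }\vv\in H.
\]
\item If $\eta\in Y^0_{[-\kappa,1/2]}\cap L^2$ and $\vv\in V$, then $\langle K\eta,\vv\rangle=-\int_{\Gamma_1}\eta B\vv$.
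\end{enumerate}
\end{lemma}
\begin{proof}
Hardy's inequality near the corner and Poincar\'e's inequality in $\theta$ for $r>1$ give
\begin{equation}\label{test bound}
\|\chi\vv\|_{H^{0,1}_{-\gamma}}+\|(1-\chi)\vv\|_{H^{0,1}_\kappa}\lesssim\|\vv\|_{1/\omega}.
\end{equation}
In the variables $(s,\theta)$, $\langle f,\vv\rangle$ is the $L^2$ pairing of $(r^2\FF,r\GG)$ with $\vv$ and its trace. By \eqref{test bound} it remains bounded when $r^2\FF$ is only $H^{-1}$ in $s$ and $r\GG$ only $H^{-1/2}$. So $f$ has $j+1$ derivatives to spare, which is (i).

In (ii), the weight $1/2$ and the trace theorem give $\nabla\uu\in L^2(\partial\Omega)$, whence $\uu\in V$. Both formulae follow by integration by parts, after multiplying $\vv$ by $\chi(r/n)-\chi(nr)$. The errors tend to zero because $|\T||\vv|/r$ is integrable on $\Omega$ and $|\eta||\vv|/r$ on $\Gamma_1$, by \eqref{test bound}.
\end{proof}

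\begin{definition}[Weak solution]
Let $f\in L^2(0,T;H')$ and $\ein\in L^2(\Gamma_1)$. A weak solution with these data is a pair $\uu\in L^2(0,T;H)$, $\eta\in C([0,T];L^2)$ such that $\int_0^t\uu\in V$ and $\eta(t)=\ein+B\int_0^t\uu$ for all $t$, and such that for almost every $t$
\begin{equation}\label{weak}
(\uu,\vv)_H+\int_{\Gamma_1}\eta B\vv=\langle f,\vv\rangle\qquad\text{for all }\vv\in V.
\end{equation}
\end{definition}

\begin{lemma}[Energy solution]\label{energy}
There is exactly one weak solution, and
\[
\sup_t\|\eta\|_{L^2}+\|\uu\|_{L^2(0,T;H)}\lesssim\|f\|_{L^2(0,T;H')}+\|\ein\|_{L^2}.
\]
\end{lemma}
\begin{proof}
The operator $B:V\subset H\to L^2$ is closed and densely defined. Let $\mathcal V\subset L^2$ be the domain of $B^*$, with the graph norm, and let $\tilde f\in H$ represent $f$. Then \eqref{weak} says that $\eta\in\mathcal V$ and $\uu=\tilde f-B^*\eta$. Since $B^{**}=B$, the remaining condition says that $\eta(0)=\ein$ and
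\[
\tfrac d{dt}(\eta,\zeta)_{L^2}+(B^*\eta,B^*\zeta)_H=(\tilde f,B^*\zeta)_H\qquad\text{for }\zeta\in\mathcal V.
\]
By the theorem of Lions \cite[Chapter 3]{LM}, such a problem has a unique solution in $L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')\subset C([0,T];L^2)$ whenever the right side lies in $L^2(0,T;\mathcal V')$ and the form is bounded on $\mathcal V$ and coercive up to the $L^2$ norm. This is the case here. Testing with $\eta$ gives $\frac12\frac d{dt}\|\eta\|_{L^2}^2+\|\uu\|_H^2=\langle f,\uu\rangle$, and the estimate follows.
\end{proof}

\subsection{Decay at infinity}

The energy controls $\eta$ and the slip velocity in $L^2$, which corresponds to the decay $r^{-1/2}$. The no-slip problem passes enough of this decay to the bulk.

\begin{proposition}[Weighted energy estimate]\label{weighted}
The weak solution satisfies
\[
\|\uu\|_{L^2(0,T;H_\omega)}\lesssim A:=\|f\|_{L^2(0,T;H_*)}+\|\omega\ein\|_{L^2}.
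\]
\end{proposition}
\begin{proof}
Step 1 bounds $\Lambda(t):=\|\omega\uu/r\|_{L^2(\Omega\cap\{r>T\})}$, and Step 2 bounds the gradient in terms of it.

\emph{Step 1: duality.} Let $\FF\in C_c^\infty(\Omega\cap\{r>T\})$ with $\|r\FF/\omega\|_{L^2}\le1$. Then $\|r^{1-\gamma}\FF\|_{L^2}\lesssim T^{-\gamma}$ for $\gamma\ge\kappa$. Let $\vv$ be the velocity given by Lemma \ref{model}(iii). The weights $\gamma=\kappa$ and $\gamma=1/2$ give, respectively,
\[
\|\vv\|_{1/\omega}\lesssim1,\qquad\|\nabla\vv\|_{L^2(\partial\Omega)}\lesssim T^{-1/2}.
\]
We test the equation for $\vv$ with $\uu$, by Lemma \ref{green}(ii), and \eqref{weak} with $\vv$. This yields
\[
\int_\Omega\FF\cdot\uu=\langle f,\vv\rangle-\int_{\Gamma_1}\eta B\vv+\int_{\Gamma_0}\partial_yv_x\,u_x.
\]
Hence $\Lambda\lesssim\|f\|_{H_*}+T^{-1/2}(\|\eta\|_{L^2}+\|\uu\|_H)$, and Lemma \ref{energy} gives $\|\Lambda\|_{L^2(0,T)}\lesssim A$.

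\emph{Step 2: a Caccioppoli inequality.} For $n\ge1$ let $\varpi:=(\omega^{-1}+n^{-1})^{-1}\le\omega$. This weight is bounded, it is constant for $r\le T$, and $|D\varpi|+|D^2\varpi|\lesssim\varpi$ uniformly in $n$. Write $\uu=\nabla^\perp\psi$ with $\psi|_{\Gamma_0}=0$, so that $|\psi|\lesssim r\|\uu(r,\cdot)\|_{L^2(0,\alpha)}$.

Suppose first that $\uu(t)\in V$ and $\partial_t\eta=B\uu$. Then $\vv:=\nabla^\perp(\varpi^2\psi)$ lies in $V$ and equals $\varpi^2\uu$ on $\Gamma_0$. Both $|\nabla\vv-\varpi^2\nabla\uu|$ in $\Omega$ and $|B\vv-\varpi^2B\uu|$ on $\Gamma_1$ are $\lesssim\varpi^2(|\uu|/r+|\psi|/r^2)\mathbf 1_{r>T}$. For $r>T$ we have $\varpi r^{-1/2}\lesssim T^{-1/2}$, because $\kappa<1/2$. With the trace inequality in $\theta$ we obtain
\[
\|\varpi^{-1}(\nabla\vv-\varpi^2\nabla\uu)\|_{L^2}\lesssim\Lambda,\qquad
\|\vv\|_{1/\omega}+T^{1/2}\|B\vv-\varpi^2B\uu\|_{L^2}\lesssim\|\uu\|_\varpi+\Lambda.
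\]
Korn's inequality for $\varpi\uu$ gives $\|\varpi\nabla\uu\|_{L^2}\lesssim\|\varpi\sg\uu\|_{L^2}+\Lambda$. We insert $\vv$ in \eqref{weak} and use Young's inequality. For some $c>0$ this gives
\[
\tfrac d{dt}\|\varpi\eta\|_{L^2}^2+c\|\uu\|_\varpi^2\lesssim\Lambda^2+\|f\|_{H_*}^2+T^{-1}\|\eta\|_{L^2}^2.
\]
For a general weak solution, this applies to its mollifications in time, and the integrated inequality passes to the limit. The right side has integral $\lesssim A^2$, and we let $n\to\infty$.
\end{proof}

\subsection{Solution of the linearised system}

\begin{proposition}[Regularity at negative weights]\label{negative}
Let $f\in L^2(0,T;Z^j_{[-\kappa,\varepsilon]})$ and $\ein\in X^{j+1}_{[-1/2-\kappa,-1/2]}$, and let $A_j$ be the sum of their norms. The weak solution has a pressure with which it satisfies \eqref{stokes} at almost every time, and
\[
\|z\|_{L^2(0,T;S^j_\gamma)}\lesssim T^{1/2}A_j\qquad\text{for }-\kappa\le\gamma<0.
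\]
\end{proposition}
\begin{proof}
\emph{Step 1: radial derivatives.} Put $\uu_\rho:=\tau_\rho\uu$ and $\eta_\rho:=e^\rho\tau_\rho\eta$, and test \eqref{weak} with $\tau_{-\rho}\vv$. A change of variables shows that $(\uu_\rho,\eta_\rho)$ is the weak solution with initial profile $e^\rho\tau_\rho\ein$ and forcing $e^\rho\tau_\rho f+M_\rho\uu_\rho$, where
\[
\langle M_\rho\uu,\vv\rangle:=2(1-e^\rho)\int_\Omega\sg\uu:\sg\vv+(1-e^{2\rho})\int_{\Gamma_0}\uu\cdot\vv.
\]
The operator $M_\rho:H_\omega\to H_*$ is smooth in $\rho$ and vanishes at $\rho=0$. Write the solution map of Proposition \ref{weighted} as $\uu=\mathcal S_1f+\mathcal S_2\ein$. For small $\rho$,
\[
\uu_\rho=(I-\mathcal S_1M_\rho)^{-1}e^\rho(\mathcal S_1\tau_\rho f+\mathcal S_2\tau_\rho\ein).
\]
By Lemma \ref{green}(i) and the hypothesis on $\ein$, the right side is $C^{j+1}$ in $\rho$ with values in $L^2(0,T;H_\omega)$, with bounds independent of $T$. Differentiating at $\rho=0$ gives $\|D^i\uu\|_{L^2(0,T;H_\omega)}\lesssim A_j$ for $i\le j+1$.

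Now $r^{-\gamma}\lesssim T^{1/2}\omega$. By Hardy's inequality $\uu$ is therefore bounded by $T^{1/2}A_j$ in $L^2(0,T;H^{j+1,1}_\gamma)$; the constant at infinity vanishes because the trace on $\Gamma_0$ is square integrable. The traces of $\uu$ on both sides obey the same bound in $L^2(0,T;X^{j+3/2}_\gamma)$.

\emph{Step 2: the bulk.} Fix a time. Test fields with compact support in $\Omega$ give a pressure with $-\Delta\uu+\nabla p=\FF$. For $i\le j$, the pair $(D^i\uu,(D+1)^ip)$ solves the Stokes system with force $(D+2)^i\FF$, and its Dirichlet data are controlled by Step 1. We apply the Dirichlet case of \eqref{ADN} on each dyadic annulus and sum with the weight $r^{-\gamma}$. This bounds $\uu$ in $H^{j,2}_\gamma$ and $r^2\nabla p$ in $H^{j,0}_\gamma$. We normalise $p$ to vanish at infinity, and Hardy's inequality bounds $rp$ in $H^{j,1}_\gamma$.

\emph{Step 3: the boundary.} Take $\vv=\nabla^\perp\zeta$ in \eqref{weak}, where $\zeta$ is smooth, vanishes on $\Gamma_0$ and is supported in an annulus. Integration by parts gives
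\[
\int_{\Gamma_0}(u_x-\partial_yu_x)v_x+\int_{\Gamma_1}(\T\ee_\theta-\GG)\cdot\vv+\int_{\Gamma_1}\eta\,\partial_r^2\zeta=0.
\]
So the slip condition holds, $\T_{r\theta}=G_r$, and $\T_{\theta\theta}-G_\theta-\partial_r\eta$ is constant on $\Gamma_1$. The constant is zero, since $\T_{\theta\theta}-G_\theta$ is integrable at infinity and $\eta\in L^2$. This proves \eqref{stokes}. It also bounds $D\eta$ in $X^{j+1/2}_\gamma$, and hence $\eta$ in $Y^j_\gamma$ by Hardy's inequality.
\end{proof}

\section{Corner expansions and improved regularity}\label{corner}

Throughout this section $1-\kappa\le\beta<1$. Let $z\in S^j_{-\kappa}$ solve \eqref{stokes}, and put $g:=u_x|_{\Gamma_0}$. The slip condition shows that $rg\in X^{j+1/2}_{-\kappa}$, so Lemma \ref{model} gives
\begin{equation}\label{representation}
w=R(K\eta+f,g),\qquad rB\uu=a(D)\eta+rBR(f,g).
\end{equation}
Both $a$ and $1/a$ are symbols. The second identity therefore transfers expansions between $\eta$ and $rB\uu$ in either direction.

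\subsection{The contact angle}

\begin{lemma}[Crossing the weight zero]\label{zero}
Let $f\in Z^j_{[-\kappa,\beta]}$, and let $z\in S^j_{[-\kappa,\beta-1]}$ solve \eqref{stokes} with $\uu\in H$.
\begin{enumerate}
\item If $\eta\in Y^j_\beta$, then $w\in W^j_\beta$.
\item If $B\uu\in X^{j+1/2}_{\beta-1}$ and \eqref{weak} holds, then $z\in S^j_\beta$.
\end{enumerate}
In each case the new norm is bounded by the weighted norms in the hypotheses.
\end{lemma}
\begin{proof}
Since $\uu\in H^{j,2}_{\beta-1}$, we have $rg\in X^{j+1/2}_{[-\kappa,\beta]}$.

(i) By \eqref{representation} and Lemma \ref{shift}, $w$ has an expansion of order $\beta$, and its term of degree zero satisfies $Lw_{(0)}=0$. Since $\nabla\uu\in L^2$, the polynomial $r\nabla\uu_{(0)}$ in $\ln r$ vanishes. Then $\nabla p_{(0)}=\mathbf 0$. As $rp_{(0)}$ is a polynomial in $\ln r$, this forces $p_{(0)}=0$. So $w\in W^j_\beta$.

(ii) In the same way $\eta-P(\ln r)\in Y^j_\beta$ for a polynomial $P$. Test \eqref{weak} with $\vv_\rho:=-\nabla^\perp(y\chi(r/\rho))$, which equals $\ee_1$ near the corner. These fields are bounded in $H$ and in $L^\infty$, and are supported in $r\le2\rho$. Hence $\int\eta B\vv_\rho\to0$ as $\rho\to0$. Now $B\vv_\rho=\rho^{-1}b(r/\rho)$, where $b$ is supported in $[1,2]$ and $\int b=\sin\alpha\ne0$. So $\int P(\ln\rho+\ln r)b(r)\,dr\to0$, which is possible only for $P=0$. Thus $\eta\in Y^j_\beta$, and (i) applies.
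\end{proof}

\begin{corollary}[The stationary system]\label{stationary}
$L$ is an isomorphism from the pairs in $W^j_{[-\kappa,\beta]}$ that satisfy the slip condition onto $Z^j_{[-\kappa,\beta]}$.
\end{corollary}
\begin{proof}
Injectivity follows from Lemma \ref{green}(ii) with $\vv=\uu$. Given $f$, define $\uu\in H$ by $(\uu,\vv)_H=\langle f,\vv\rangle$ for all $\vv\in H$. The proofs of Propositions \ref{weighted} and \ref{negative} apply with $T=1$, $\eta=0$ and no time variable. They give a solution in $W^j_{[-\kappa,\beta-1]}$, and Lemma \ref{zero}(i) completes the proof.
\end{proof}

\subsection{The logarithm}

The next proposition yields \eqref{C1}, \eqref{C2} and the expansions of Theorem \ref{main}.

\begin{proposition}[Crossing the weight one]\label{one}
Let $1<\mu\le\min\{1+\beta,\pi/(2\alpha)\}$ and $f\in Z^j_{[-\kappa,\mu]}$. Let $z\in S^j_{[-\kappa,\beta]}$ solve \eqref{stokes}, with corner velocity $U\ee_1$. The following are equivalent:
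\begin{enumerate}[(a)]
\item $B\uu\in X^{j+1/2}_{\mu-1}$;
\item $\eta-cr-U\eta^\sharp\in Y^j_\mu$ for some $c\in\R$.
\end{enumerate}
If they hold, then $(\uu-U\ee_1-U\uu^\sharp,\ r(p+c-Up^\sharp))\in H^{j,2}_\mu\times H^{j,1}_\mu$. These three norms and $|c|$ are bounded by $\|z\|_{S^j_{[-\kappa,\beta]}}+\|f\|_{Z^j_{[-\kappa,\mu]}}$ plus the norm in either (a) or (b).
\end{proposition}
\begin{proof}
The field $\uu^\sharp$ has the stream function $r^2h$, where
\[
4h=\frac{\theta-\alpha}\alpha-\frac{\sin2(\theta-\alpha)}{\sin2\alpha}.
\]
Its vorticity is $h''+4h=(\theta-\alpha)/\alpha$, so $\Delta\uu^\sharp=\nabla p^\sharp$. Further, $h(0)=h(\alpha)=h''(\alpha)=0$, $h''(0)=-1$ and $2h'(\alpha)-p^\sharp=\partial_r\eta^\sharp$. By \eqref{stresses}, the pair $w^\sharp=(\uu^\sharp,p^\sharp)$ thus satisfies $Lw^\sharp=K\eta^\sharp$, $\partial_yu^\sharp_x|_{\Gamma_0}=1$ and $B\uu^\sharp=0$. Since $R$ is holomorphic at $1$, we have the following identities between terms of degree one:
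\[
w^\sharp=R(K\eta^\sharp,1),\qquad rBR(0,1)=-a(D)\eta^\sharp,\qquad(\mathbf 0,-1)=R(Kr,0).
\]
Because $\mu\le1+\beta$, the function $rg$ has an expansion of order $\mu$ with the single term $Ur$. By \eqref{representation} and Lemma \ref{shift}, $\eta$ has an expansion of order $\mu$ if and only if $rB\uu$ has one. Both functions have the weight $\beta>0$, so their terms of degree zero vanish. Their terms of degree one are related by
\[
(rB\uu)_{(1)}=a(D)(\eta_{(1)}-U\eta^\sharp).
\]
The zero of $a$ at $1$ is simple, so the right side vanishes exactly when $\eta_{(1)}-U\eta^\sharp=cr$. This is the equivalence. In that case $w$ has an expansion with $w_{(0)}=(U\ee_1,0)$ and $w_{(1)}=R(K\eta_{(1)},U)=Uw^\sharp+(\mathbf 0,-c)$. The bounds are those of Lemma \ref{shift}; under (b), $c$ is bounded by restricting to $1<r<2$.
\end{proof}

\subsection{The full regularity theorem}

\begin{theorem}[The linear system with a prescribed jet]\label{full}
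Let $f\in\fF_\beta$, $z_0\in S^m_{[-\kappa,1-\kappa]}$ with $\eta_0\in Y^m_\beta$, and $z_1\in S^{m-1}_{[-\kappa,1-\kappa]}$. Let $I$ be the sum of the last three norms. Suppose that $z_0$ and $z_1$ solve \eqref{stokes} with the forcings $f(0)$ and $\partial_tf(0)$, and that $\eta_1=B\uu_0$. Then \eqref{stokes}--\eqref{kinematic} has a solution with $z(0)=z_0$, $\partial_tz(0)=z_1$ and
\[
\|z\|_{\fX_\beta}\lesssim T^{1/2}\|f\|_{\fF_\beta}+TI.
\]
It is linear in the data and does not depend on $\beta$.
\end{theorem}
\begin{proof}
By the trace theorem, $B\uu_i\in X^{m-i+1/2}_{[-1-\kappa,-\kappa]}$ for $i=0,1$. This range of weights contains $[-1/2-\kappa,-1/2]$. So $B\uu_i$ is an admissible initial profile in Proposition \ref{negative} with $j=m-i-1$.

Let $z^{(2)}$ be the solution given by that proposition for the data $(\partial_t^2f,B\uu_1)$, and put
\[
z^{(1)}:=z_1+\int_0^tz^{(2)},\qquad z:=z_0+\int_0^tz^{(1)}.
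\]
By Lemma \ref{green}, $z_1$ satisfies \eqref{weak} with the forcing $\partial_tf(0)$, and $(0,w_0)$ satisfies it with $f(0)+K\eta_0$. Integrating in time, we find that $z^{(1)}$ is the weak solution with data $(\partial_tf,B\uu_0)$, and that $z-(\eta_0,0)$ is the weak solution with data $(f+K\eta_0,0)$.

Proposition \ref{negative} with $j=m,m-1,m-2$ now gives the asserted bound in $\E^2(S_{[-\kappa,\beta-1]})$. The function $\eta_0$, being constant in time, contributes the second factor $T^{1/2}$. In particular, for $i=0,1$ the function $B\partial_t^i\uu=\partial_t^{i+1}\eta$ is bounded in $L^2(0,T;X^{m-i+1/2}_{\beta-1})$. We apply Lemma \ref{zero}(ii) to $z-(\eta_0,0)$ and to $z^{(1)}$ at almost every time, and obtain the bound in $\E^1(S_\beta)$.
\end{proof}

\section{Existence for the full nonlinear system}\label{nonlinear}

We call $\beta\in[1-\kappa,1)$ admissible if $(1+\beta)\alpha<\pi/2$. The first angle condition of Theorem \ref{main} says that $1-\kappa/2$ is admissible. Under the second, every $\beta\in[1-\kappa,1)$ is admissible.

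\subsection{Estimates of the nonlinearities}

\begin{lemma}[Nonlinear estimates]\label{products}
Let $\beta$ be admissible, and let $z,\tilde z$ be small in $S^j_{[-\kappa,\beta]}$, or in $\fX_\beta$ for (ii). The smallness does not depend on $T$.
\begin{enumerate}
\item $N$ is analytic near $0$ from $S^j_{[-\kappa,\beta]}$ to $Z^j_{[-\kappa,2\beta]}$. It is affine in $w$, and $N(0)=0$, $N'(0)=0$.
\item $\|N(z)-N(\tilde z)\|_{\fF_{2\beta}}\lesssim(\|z\|_{\fX_\beta}+\|\tilde z\|_{\fX_\beta})\|z-\tilde z\|_{\fX_\beta}$.
\item $\|N(z)-N(\tilde z)\|_{Z^0_{[-\kappa,\varepsilon]}}\lesssim(\|z\|_{S^0_{[-\kappa,\beta]}}+\|\tilde z\|_{S^0_{[-\kappa,\beta]}})\|z-\tilde z\|_{S^0_{-\kappa}}$.
\item Let $2-\beta<\mu\le2\beta$ and $(1+\mu)\alpha<\pi/2$. Suppose that $z$ has an expansion of order $\mu$ with $z_{(1)}$ affine in $\ln r$. Then $N(z)$ has an expansion of order $\mu+\beta$ with a single term. This term has degree two, is a quadratic form in $z_{(1)}$, and is at most quadratic in $\ln r$.
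\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: structure.} We call factors the functions $u_y$ and $\Phi(\bnu)$, with $\Phi$ analytic and $\Phi(\mathbf 0)=0$, which are measured in $H^{j,2}$, and the functions $r\nabla\uu$ and $rp$, which are measured in $H^{j,1}$. Smooth coefficients depending only on $\theta$ are ignored.

By \eqref{pullback}, $r(\T_\nu-\T)$ is a sum of terms $\Phi(\bnu)r\nabla\uu$, $r\nabla(\Phi(\bnu)u_y)$ and $\tilde\Phi(\bnu)r\nabla(\Phi(\bnu)u_y)$, all measured in $H^{j,1}$. The bulk component of \eqref{N} involves one further operator $r\nabla$ and at most one further factor $\Phi(\bnu)$. By \eqref{nu traces}, $\eta$, $\sigma$ and $\nn$ are traces of analytic functions of $\bnu$, so $r$ times the boundary component is the trace of an expression of the same kind in $H^{j,1}$. Thus $N$ is a finite sum of terms with at least two factors, and every product in them has the form
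\begin{equation}\label{product}
H^{j,2}_{\gamma}\times H^{j,k}_{\gamma'}\to H^{j,k}_{\gamma+\gamma'},\qquad k=0,1,2.
\end{equation}
These products are bounded, by the Leibniz rule and because $H^2\cdot H^k\subset H^k$ on the strip.

\emph{Step 2: fixed time.} By \eqref{product}, $H^{j,2}_{[-\kappa,\beta]}$ is a Banach algebra. So $\Phi(\bnu)$ is a convergent power series in it, and all factors have the weights $[-\kappa,\beta]$. This gives (i). In each term of $N(z)-N(\tilde z)$ one factor is a difference. We give it the weight $-\kappa$, give a second factor any weight in $[0,1-\kappa]$, and give the rest the weight $0$. This proves (iii).

In (iv), terms with three or more factors have the weight $3\beta\ge\mu+\beta$. By Lemma \ref{shift}, $\bnu$ has an expansion of order $\mu$, and $\Phi(\bnu)-\Phi'(\mathbf 0)\bnu$ has the weight $2\beta\ge\mu$. No factor sees the constant $U\ee_1$. So each factor is $\chi$ times a term of degree one, linear in $z_{(1)}$ and affine in $\ln r$, plus a remainder with the weights $[-\kappa,\mu]$. A product containing a remainder has the weight $\mu+\beta$, and (iv) follows.

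\emph{Step 3: space-time.} Let $\mathfrak A^k:=\E^2(H^{\cdot,k}_{-\kappa})\cap\E^1(H^{\cdot,k}_\beta)$. We claim that multiplication is bounded, uniformly in $T\ge1$, as a map
\[
\mathfrak A^2\times\mathfrak A^k\to\E^2(H^{\cdot,k}_{[-\kappa,\beta-\kappa]})\cap\E^1(H^{\cdot,k}_{2\beta})\subset\mathfrak A^k.
\]
Distribute at most $m$ derivatives $D$ and $\partial_t$, at most two of them in time, over the two functions. We place one function in $L^2$ in time and the other in $H^1(0,T)\subset L^\infty(0,T)$. The constant of this embedding is uniform for $T\ge1$.

If each function carries one time derivative, then each carries at most $m-1$ derivatives in all. We put one in $L^\infty$ with the weight $-\kappa$, and the other in $L^2$ with any weight in $[-\kappa,\beta]$. Otherwise one function carries no time derivative and at most $m-1$ radial ones. We put it in $L^\infty$ with any weight in $[-\kappa,\beta]$. The other lies in $L^2$ with the weight $-\kappa$, and with any weight in $[-\kappa,\beta]$ if it carries at most one time derivative. Adding the weights proves the claim.

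Hence $\mathfrak A^2$ is a Banach algebra. Since $\beta-\kappa\ge\varepsilon$, $N$ is a power series from $\fX_\beta$ to $\fF_{2\beta}$ that begins with quadratic terms, and its bounds are independent of $T$. This gives (ii).
\end{proof}

\subsection{Construction of the initial-time solution}\label{initial}

Let $\mathcal X$ and $\mathcal X_+$ be the spaces of profiles normed by $\cD$ and $\cD_+$. The space $\mathcal X$ is the direct sum of $Y^m_{[-\kappa,2-\kappa]}$ and the span of $\chi r$ and $\chi r\ln r$. So it is complete, and it embeds in $Y^m_{[-\kappa,\beta]}$ for every $\beta\in[1-\kappa,1)$.

Let $\beta$ be admissible and let $\eta$ be small in $Y^j_{[-\kappa,\beta]}$. By Corollary \ref{stationary}, the system \eqref{stokes} with $f=N(z)$ reads $w=L^{-1}(K\eta+N(\eta,w))$. By Lemma \ref{products}(i), the right side is affine in $w$ with a small linear part. So there is exactly one solution $w=\mathcal W(\eta)$ in $W^j_{[-\kappa,\beta]}$. The map $\mathcal W$ is analytic, and by uniqueness it does not depend on $j$ or $\beta$. For small $\eta_0\in\mathcal X$ we define
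\[
z_0:=(\eta_0,\mathcal W(\eta_0)),\qquad\eta_1:=B\uu_0,\qquad z_1:=(\eta_1,\mathcal W'(\eta_0)\eta_1),\qquad\eta_2:=B\uu_1,
\]
and we write $U_0\ee_1$ and $U_1\ee_1$ for the corner values of $\uu_0$ and $\uu_1$. The state $z_1$ is defined as soon as $\eta_1\in Y^{m-1}_{[-\kappa,1-\kappa]}$. It then solves the time-differentiated system, which is \eqref{stokes} with $f=N'(z_0)z_1$.

\begin{proposition}[The initial jet]\label{jet}
On the set of small $\eta_0\in\mathcal X$ satisfying \eqref{C1}, the map
\[
\eta_0\mapsto(z_0,z_1)\in S^m_{[-\kappa,1-\kappa]}\times S^{m-1}_{[-\kappa,1-\kappa]}
\]
is well defined and Lipschitz, and it vanishes at $0$. It is analytic along every analytic parametrisation of this set.
\end{proposition}
\begin{proof}
With $\beta=1-\kappa/2$, the triple $(\eta_0,w_0,N(z_0))$ is an analytic function of $\eta_0$ with values in $\mathcal X\times W^m_{[-\kappa,\beta]}\times Z^m_{[-\kappa,2-\kappa]}$. Under \eqref{C1} it lies in the closed subspace defined by the linear relations \eqref{stokes} and $c_2=U/\alpha$. On that subspace $B\uu$ is a bounded linear map into $Y^{m-1}_{[-\kappa,1-\kappa]}$. For the weight $-\kappa$ this is the trace theorem, and for the weight $1-\kappa$ it is Proposition \ref{one} with $\mu=2-\kappa$. The assertions follow, since $\mathcal W'$ is analytic.
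\end{proof}

\subsection{Construction of the positive-time solution}

\begin{proof}[Proof of Theorem \ref{main}(i)--(iv)]
\emph{Step 1: existence.} Let $\mathcal B$ be the closed set of $z\in\fX_{1-\kappa}$ with $z(0)=z_0$, $\partial_tz(0)=z_1$ and $\|z\|_{\fX_{1-\kappa}}\le\varrho:=CT\cD$, where $C$ is a large constant. It contains
\[
z_0+\chi(t)\int_0^t\tau_\rho z_1\,d\rho.
\]
Indeed, $D\int_0^t\tau_\rho z_1\,d\rho=\tau_tz_1-z_1$, and the first two time derivatives of the integral are $\tau_tz_1$ and $D\tau_tz_1$. So this function has norm $\lesssim T^{1/2}\cD$.

For $z\in\mathcal B$, the forcing $f=N(z)$ has $f(0)=N(z_0)$ and $\partial_tf(0)=N'(z_0)z_1$. Theorem \ref{full} therefore applies, and we call its solution $\mathcal Tz$. By Lemma \ref{products}(ii) and Proposition \ref{jet}, in the norm of $\fX_{1-\kappa}$,
\[
\|\mathcal Tz\|\lesssim T^{1/2}\varrho^2+T\cD,\qquad\|\mathcal Tz-\mathcal T\tilde z\|\lesssim T^{1/2}\varrho\,\|z-\tilde z\|.
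\]
We have $T^{1/2}\varrho=CT^{3/2}\cD\le Cc_*$. For $C$ large and then $c_*$ small, $\mathcal T$ is a contraction of $\mathcal B$. By Subsection \ref{transformation}, its fixed point $z$ has the properties in (i), and $U$ is continuous.

\emph{Step 2: Lipschitz dependence.} For two such solutions, the linearity in Theorem \ref{full} and the same estimates give
\[
\|z-\tilde z\|_{\fX_{1-\kappa}}\lesssim c_*\|z-\tilde z\|_{\fX_{1-\kappa}}+T\cD(\eta_0-\tilde\eta_0),
\]
and the first term on the right is absorbed.

\emph{Step 3: uniqueness.} Let $\tilde z\in\fX_{1-\kappa}$ be any solution with the datum $\eta_0$. Suppose that $\tilde\eta=\eta$ on $[0,t_0]$, where $0\le t_0<T$. By continuity, $\tilde\eta$ is small in $Y^0_{[-\kappa,1-\kappa]}$ on some interval $[t_0,t_1]$ of length at most one. There $\tilde w=\mathcal W(\tilde\eta)$ is small as well. By Lemma \ref{green}, $z-\tilde z$ is the weak solution on $[t_0,t_1]$ with zero initial profile and forcing $N(z)-N(\tilde z)$. We extend this forcing by zero and use Proposition \ref{negative} with $T=1$. Together with Lemma \ref{products}(iii) it gives
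\[
\|z-\tilde z\|_{L^2(t_0,t_1;S^0_{-\kappa})}\lesssim c_*\|z-\tilde z\|_{L^2(t_0,t_1;S^0_{-\kappa})}.
\]
So $z=\tilde z$ on $[t_0,t_1]$, and by continuation on $[0,T]$. This completes (ii).

\emph{Step 4: the expansions.} Let $\beta=1-\delta/2$, which is admissible under the second angle condition. We know that $N(z)\in\fF_{2-2\kappa}\subset\fF_\beta$, because $2-2\kappa>1$. Theorem \ref{full} at the weight $\beta$ gives $\|z\|_{\fX_\beta}\lesssim T\cD\le c_*$. After reducing $c_*$, Lemma \ref{products}(ii) applies at this weight and bounds $N(z)$ in $L^2(0,T;Z^m_{[-\kappa,2-\delta]})$. Moreover, $B\uu=\partial_t\eta$ is bounded in $L^2(0,T;X^{m+1/2}_{1-\delta})$.

So condition (a) of Proposition \ref{one} holds at almost every time, with $j=m$ and $\mu=2-\delta$. Integrating the bounds of that proposition in time gives the estimate in (iii). Condition (b) is \eqref{C1} for $\eta(t)$, and condition (a) gives $\partial_t\eta=O(r^{1-\delta})$. Finally, the elements of $\mathcal G^m_{2-\delta}$ are $O(r^{2-\delta})$ by Sobolev's embedding, which gives (iv).
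\end{proof}

\subsection{The compatible set}

\begin{proof}[Proof of Theorem \ref{main}(v)]
Step 1 solves \eqref{C1}. Steps 2 and 3 reduce \eqref{C2} to two scalar equations, and Step 4 solves them.

\emph{Step 1: the first condition.} The function $\alpha c_2-U_0$ is analytic near $0\in\mathcal X$, and $U_0$ is analytic even for the norm of $Y^m_{[-\kappa,1-\kappa]}$. The profile $\zeta_1:=\chi(r/\rho)r\ln r$ has $c_2=1$, and it tends to zero in that norm as $\rho\to0$. Fix $\rho$ so small that the derivative of $\alpha c_2-U_0$ at $0$ in the direction $\zeta_1$ is nonzero. By the implicit function theorem, the solutions of \eqref{C1} near $0$ are the profiles
\[
\Pi(\psi)=\psi+\pi_1(\psi)\zeta_1,\qquad\psi\in\mathcal X\text{ small},\quad c_2(\psi)=0,
\]
where $\pi_1$ is analytic and $\pi_1(0)=0$. This is the first graph.

\emph{Step 2: the expansion of $\eta_1$.} Assume $(3-\kappa)\alpha<\pi/2$. Choose $\beta<1$ so close to $1$ that $\mu:=3-\kappa-\beta$ satisfies $\mu\le2\beta$ and $(1+\mu)\alpha<\pi/2$. Let $\eta_0\in\mathcal X_+$ satisfy \eqref{C1}, with $\cD$ small.

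Condition (b) of Proposition \ref{one} holds for $z_0$ with this $\mu$. So $z_0$ has an expansion of order $\mu$. Its term of degree one is linear in $(c_1,c_2)$, because $U_0=\alpha c_2$. It follows that $rg=ru_{0,x}|_{\Gamma_0}$ has an expansion of order $3-\kappa$, and by Lemma \ref{products}(iv) so has $N(z_0)$. By \eqref{representation} and Lemma \ref{shift}, the same is true of $r\eta_1$. Its terms of degree zero and one vanish, since $\eta_1\in Y^{m-1}_{1-\kappa}$. Since $R$ is holomorphic at $2$, its term of degree two is
\begin{equation}\label{degree two}
a(D)\bigl(r^2(b_1+b_2\ln r+b_3\ln^2r)\bigr)+r^2(q_1+q_2\ln r+q_3\ln^2r),
\end{equation}
where the $q_i$ are fixed polynomials in $(c_1,c_2)$ that vanish at $0$.

\emph{Step 3: the second condition.} By Step 2, $\eta_1\in Y^{m-1}_{[-\kappa,\beta]}$. Hence $z_1\in S^{m-1}_{[-\kappa,\beta]}$ and $N'(z_0)z_1\in Z^{m-1}_{[-\kappa,2\beta]}$, with $2\beta>2-\kappa$. We apply Proposition \ref{one} to $z_1$, with $j=m-1$ and the weight $2-\kappa$. Its condition (a) is exactly \eqref{C2}. By \eqref{degree two}, its condition (b) is the pair of equations
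\begin{equation}\label{two equations}
a(2)b_3+q_3=0,\qquad a(2)b_2+2a'(2)b_3+q_2=U_1/\alpha.
\end{equation}

\emph{Step 4: the second graph.} Let $\zeta_2:=\chi(r/\rho')r^2\ln r$ and $\zeta_3:=\chi(r/\rho')r^2\ln^2r$. These tend to zero in $\mathcal X$ as $\rho'\to0$. The space $\mathcal X_+$ is the direct sum of $\mathcal Z_+:=\{c_2=b_2=b_3=0\}$ and the span of $\zeta_1,\zeta_2,\zeta_3$. By Step 1, its small elements satisfying \eqref{C1} are
\[
\eta_0=\Pi(\psi+b_2\zeta_2+b_3\zeta_3),\qquad\psi\in\mathcal Z_+.
\]
By Proposition \ref{jet}, the quantities $q_2$, $q_3$ and $U_1$ are analytic functions of the argument of $\Pi$, for the norm $\cD$. The Jacobian of \eqref{two equations} with respect to $(b_2,b_3)$ at $0$ is therefore a triangular matrix with diagonal entries $a(2)$, plus $O(\cD(\zeta_2)+\cD(\zeta_3))$. By Lemma \ref{model}(ii) we have $a(2)\ne0$, so the Jacobian is invertible for small $\rho'$.

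The implicit function theorem now solves \eqref{two equations} uniquely for small $(b_2,b_3)$, for all $\psi\in\mathcal Z_+$ with $\cD(\psi)$ small. The solution vanishes at $\psi=0$. It is Lipschitz for $\cD$, and hence for $\cD_+$. Together with $\pi_1$ it defines the graph of codimension three.
\end{proof}

\end{document}
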